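# Group-Valued Quasi-Valuations Extending a Valuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a field with valuation $v$, valuation ring $O_v$ and valuation ideal $I_v$. Sarussi proved that a ring $R$ lying over $O_v$, whose field of fractions is finite over $F$, is the ring of a quasi-valuation extending $v$ with values in a monoid of cuts. We determine when the monoid can be replaced by a group. For a subring of an arbitrary field extension, this is possible iff $R$ satisfies GU (going up) over $O_v$. Our main theorem gives a necessary and sufficient condition for subrings of all $F$-algebras, with no commutativity or finiteness assumption.

In finite dimension we find the divisible groups that always suffice, and the optimal bound on the rank of the value group. For finite field extensions we also characterize the rings whose quasi-valuation can be chosen with values torsion over the value group of $v$.

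## §0 Introduction

Let $F$ be a field with a nontrivial valuation $v$. Following [Sa1], a *quasi-valuation* on a ring $A$ is a map $w:A\to M\cup\{\infty\}$, for a totally ordered abelian monoid $M$, such that for all $x,y\in A$:

(B1) $w(0)=\infty$;

(B2) $w(xy)\ge w(x)+w(y)$;

(B3) $w(x+y)\ge\min\{w(x),w(y)\}$.

It is *group-valued* if $M$ is a group. The group-valued quasi-valuations are the classical pseudo-valuations. They include the value functions of Morandi [Mor] and the gauges of Tignol and Wadsworth [TW].

The main theorem of [Sa1] (Theorem 9.35) concerns a finite field extension $E/F$ and a ring $R$ with field of fractions $E$ and $R\cap F=O_v$. It provides a quasi-valuation on $E$ extending $v$ whose ring is $R$. The values are cuts of the value group, and the monoid of cuts is in general not cancellative. The strongest conclusions of [Sa1], among them GU, require a quasi-valuation whose values are torsion over the value group (Theorem 9.38(6)). One is obtained there when the value group is $\mathbb Z$, and when $R$ is an intersection of valuation rings lying over $O_v$.

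The question of characterizing quasi-valuation rings, raised in [Sa1, §7], is thus answered there for monoids. The sequel [Sa2] treats noncommutative algebras and gives a sufficient condition for GU, and [Sa3] constructs subalgebras to which the cut construction applies. As far as we know, neither the group-valued case nor the torsion case has been characterized. We settle the first for all algebras and the second for finite field extensions.

We use the following symbols:

- $\Gamma$, $O_v$, $I_v$: the value group, valuation ring and valuation ideal of $v$.
- $\Gamma_{\rm div}$: the divisible hull of $\Gamma$.
- $O_w=\{x\mid w(x)\ge0\}$ and $I_w=\{x\mid w(x)>0\}$, for a quasi-valuation $w$.
- $J(R)$: the Jacobson radical of $R$.
- $R_P$: the localization of $R$ at $O_v\setminus P$, for $P\in{\rm Spec}(O_v)$.

*Throughout, $A$ is an associative $F$-algebra with 1, of any dimension, and $R$ is a subring of $A$ with $R\cap F=O_v$.*

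The paper is arranged as follows. In section 1 we introduce the Nakayama property and show that it is necessary for the existence of a group-valued quasi-valuation. In section 2 we prove that it is sufficient; this is our main theorem, Theorem 2.5. When $RF=A$ it reads: *$R$ is the ring of a group-valued quasi-valuation extending $v$ iff $A/R$ has no nonzero finitely generated sub-bimodule $N$ with $N=I_vN$.*

In section 3 we show that for subrings of fields this condition is GU, and we determine the valued fields over which it holds in all algebraic extensions. In section 4 we bound the value group. If $v$ has rank $r$, $RF=A$ and $[A:F]=n$, then rank $\min\{2r,r+n-1\}$ suffices, and this is optimal. In section 5 we characterize the rings that satisfy the hypothesis of [Sa1, Theorem 9.38(6)].

## §1 The Nakayama Property

In this section we recall the cuts attached to $R$ and find the obstruction to having values in a group.

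For $x\in A$ put
$$L(x)=\{v(a)\mid a\in F^\times,\ x\in aR\}.$$
This is an initial subset of $\Gamma$. For $0\ne x\in RF$ it is the left part of the cut assigned to $x$ by the filter quasi-valuation of [Sa1, §9]. For $a\in F^\times$ we have $L(a)=(-\infty,v(a)]$ and
$$L(ax)=v(a)+L(x),\qquad L(xy)\supseteq L(x)+L(y),\qquad L(x+y)\supseteq L(x)\cap L(y).$$

An initial subset $L$ of $\Gamma$ is *proper* if $L\neq\emptyset,\Gamma$. An element $g$ of an ordered group containing $\Gamma$ *realizes* $L$ if $L=\{\gamma\in\Gamma\mid\gamma\le g\}$.

**Remark 1.1.** Let $w$ be a quasi-valuation on $A$ extending $v$. Applying (B2) with $a$ and with $a^{-1}$ gives $w(ax)=v(a)+w(x)$ for $a\in F^\times$. Hence, if $w$ is group-valued and $O_w=R$, then each finite value $w(x)$ realizes $L(x)$. Moreover, elements whose values lie in distinct cosets of $\Gamma$ are linearly independent over $F$ (cf. [Sa1, Lemma 2.1]).

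**Definition 1.2.** An $R$-bimodule on which the two actions of $O_v$ agree has the *Nakayama property* if $0$ is its only finitely generated sub-bimodule $N$ with $N=I_vN$.

This property passes to sub-bimodules and to direct products. For a sub-bimodule $C$ of $A$, the quotient $A/C$ has it iff the relations
$$x_i\in C+\sum_{j=1}^m I_vRx_jR\qquad(1\le i\le m)\tag{1}$$
always imply $x_1,\dots,x_m\in C$.

A monoid is *weakly cancellative* if $a+b=a$ implies $b=0$ [Sa1, Definition 7.1]. The next argument is close to that of [Sa1, Lemma 5.3].

**Proposition 1.3.** *Let $w$ be a quasi-valuation on $A$ extending $v$, with values in a weakly cancellative monoid and $O_w=R$. Let $D$ be the ideal $w^{-1}(\infty)$. Then $A/R$ and $A/D$ have the Nakayama property.*

*Proof.* Let $C$ be $R$ or $D$, and suppose that (1) holds with some $x_i\notin C$. Then $\mu=\min_jw(x_j)$ is finite, and every element of $C$ has value greater than $\mu$. For $0\neq c\in I_v$ and $r,r'\in R$, weak cancellation gives
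$$w(crx_jr')\ge v(c)+\mu>\mu.$$
By (1), $w(x_i)>\mu$ for every $i$, a contradiction. Q.E.D.

## §2 Constructing a Group-Valued Quasi-Valuation

In this section we prove the converse of Proposition 1.3. We first satisfy finitely many instances of (B2) and (B3) by a function with values in $\Gamma$, and then pass to an ultrapower.

The finite step adapts the strategy iteration that Gawlitza and Seidl [GS] use for systems of equations over the integers, and Lemma 2.3 follows the pattern of Knuth's generalization of Dijkstra's algorithm [Kn]. What has to be added is that the Nakayama property keeps the iteration inside the sets $L(x)$.

*Through Proposition 2.4 we assume that $A/R$ has the Nakayama property and that $L(x)$ is proper for every $x\ne0$. We fix a finite set $X\subseteq A\setminus\{0\}$ and elements $\ell(x)\in L(x)$ for $x\in X$.*

**Definition 2.1.** A function $f:X\to\Gamma$ is *safe* if $\ell(x)\le f(x)\in L(x)$ for all $x\in X$. A *rule* for $z\in X$ is one of the following:

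- the constant rule, with the single *term* $\ell(z)$;
- a presentation $z=xy$ with $x,y\in X$, with the single term $f(x)+f(y)$;
- a presentation $z=x+y$ with $x,y\in X$, with the two terms $f(x)$ and $f(y)$.

We regard a term $t$ as a function $t(f)$ of $f$. It *involves* the elements of $X$ to which $f$ is applied in it. The *value* of a rule at $f$ is the least of its terms.

A *strategy* $\sigma$ assigns to each $z\in X$ a rule $\sigma(z)$ for $z$. Given $(\sigma,f)$, we draw an arrow $z\to x$ if $f(z)=t(f)$ for some term $t$ of $\sigma(z)$ involving $x$. The pair $(\sigma,f)$ is *good* if:

(G1) $f$ is safe;

(G2) $f(z)\le t(f)$ for every $z\in X$ and every term $t$ of $\sigma(z)$;

(G3) the arrows form no directed cycle (in particular, no loop).

**Lemma 2.2.** *Let $(\sigma,f)$ be good, $B\subseteq X$ and $0\le\delta\in\Gamma$. Let $f'=f+\delta$ on $B$ and $f'=f$ elsewhere. If $(\sigma,f')$ satisfies (G2), then it is good.*

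*Proof.* Put $e=f'-f\ge0$. If a term $t$ gives an arrow $z\to x$ for $f'$, then
$$e(z)=t(f')-f(z)\ge t(f')-t(f)\ge e(x).$$
Along a cycle of such arrows all these inequalities are equalities, so $f(z)=t(f)$ at each step. We would then have a cycle for $f$. This proves (G3).

For (G1), choose $a_x\in F$ with $v(a_x)=f'(x)$ and put $\hat x=a_x^{-1}x$. We must show that $\hat x\in R$, and this is known for $x\notin B$. Let $N=\sum_{x\in B}R\hat xR$. We claim that for $z\in B$,
$$\hat z\in R+I_vN+\sum_{x\in B,\ z\to x}R\hat xR,\tag{2}$$
where the arrows are those of $f$.

If $\sigma(z)$ is the constant rule, then $f'(z)\le\ell(z)$, so $\hat z\in R$.

If $\sigma(z)$ is $z=x+y$, then $\hat z=(a_x/a_z)\hat x+(a_y/a_z)\hat y$, with coefficients in $O_v$. When $x\notin B$ the first summand lies in $R$. When $x\in B$ its coefficient has value $f(x)-f(z)$, which is positive unless $z\to x$. The second summand is treated in the same way.

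Let $\sigma(z)$ be $z=xy$. When $x,y\notin B$ we have $\hat z=(a_xa_y/a_z)\hat x\hat y\in R$. When $x\in B$, use the safety of $f$ to write $y=br$ with $v(b)=f(y)$ and $r\in R$. Then $\hat z=(a_xb/a_z)\hat xr$. The coefficient has value $f(x)+f(y)-f(z)\ge0$, which is positive unless $z\to x$. The case $y\in B$ is symmetric.

This proves (2). Since there are no cycles, induction along the arrows gives $\hat z\in R+I_vN$ for all $z\in B$. The Nakayama property now gives $N\subseteq R$. Q.E.D.

For a good pair $(\sigma,f)$, let $Y$ be the smallest subset of $X$ with the following property: if $f(z)=t(f)$ for a term $t$ of $\sigma(z)$ involving only elements of $Y$, then $z\in Y$. We call the pair *complete* if $Y=X$.

In a complete pair, $f(z)$ is the value of $\sigma(z)$ at $f$ for every $z$. Building $Y$ one element at a time also shows that each $f(z)$ is a sum of at most $2^{|X|}$ of the elements $\ell(x)$, with repetitions. Hence there are only finitely many complete pairs.

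**Lemma 2.3.** *For every good pair $(\sigma,f)$ there is a complete pair $(\sigma,g)$ with $g\ge f$.*

*Proof.* Suppose $B=X\setminus Y$ is not empty, and raise $f$ on $B$ by $\delta\ge0$. An inequality $f(z)\le t(f)$ of (G2) can be destroyed only if $z\in B$ and $t$ involves no element of $B$.

If there is no such inequality, Lemma 2.2 applies to every $\delta\ge 0$. Then $L(z)=\Gamma$ for $z\in B$, contrary to our assumption. So such inequalities exist, and we take for $\delta$ the least of their differences $t(f)-f(z)$. By Lemma 2.2 the new pair is good. Its set $Y$ contains the old one and at least one element of $B$. After finitely many such steps the pair is complete. Q.E.D.

**Proposition 2.4.** *There is a safe function $f$ such that $f(xy)\ge f(x)+f(y)$ whenever $x,y,xy\in X$, and $f(x+y)\ge\min\{f(x),f(y)\}$ whenever $x,y,x+y\in X$.*

*Proof.* The constant rules together with $\ell$ form a complete pair. Among the finitely many complete pairs, choose $(\sigma,f)$ with $\sum_xf(x)$ maximal.

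Suppose that a rule $\rho$ for some $z$ has value greater than $f(z)$ at $f$. Replace $\sigma(z)$ by $\rho$. The new pair $(\sigma',f)$ is good, since it has no arrow starting at $z$ and its other arrows are unchanged. Lemma 2.3 gives a complete pair $(\sigma',g)$ with $g\ge f$. Now $g(z)$ is the value of $\rho$ at $g$, so $g(z)>f(z)$. This contradicts maximality. Q.E.D.

We now drop the temporary assumptions and prove the main theorem.

**Theorem 2.5.** *Let $A$ be any $F$-algebra, $R$ a subring with $R\cap F=O_v$, and $D$ an ideal of $A$ contained in $R$. The following are equivalent:*

*(a) There is a group-valued quasi-valuation $w$ on $A$ extending $v$, with $O_w=R$ and $w^{-1}(\infty)=D$.*

*(b) There is such a quasi-valuation with values in a weakly cancellative monoid.*

*(c) $A/R$ and $A/D$ have the Nakayama property.*

*Proof.* (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) is Proposition 1.3. Assume (c). Passing to $R/D\subseteq A/D$, we may assume $D=0$.

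*Case I: $L(x)$ is proper for all $x\neq0$.* Let $\Lambda$ be the set of all pairs $(X,\ell)$ as above. Put $(X,\ell)\le(X',\ell')$ if $X\subseteq X'$ and $\ell\le\ell'$ on $X$. Then $\Lambda$ is directed, so some ultrafilter $\mathcal U$ on $\Lambda$ contains all the tails $\{\lambda\mid\lambda\ge\lambda_0\}$. The ultrapower $G=\Gamma^\Lambda/\mathcal U$ is a totally ordered abelian group containing $\Gamma$.

For each $\lambda\in\Lambda$ choose $f_\lambda$ as in Proposition 2.4. For $x\ne0$ the family $(f_\lambda(x))_\lambda$ is defined on a tail. Let $w(x)$ be its class in $G$, and let $w(0)=\infty$.

Each instance of (B2) or (B3) either contains a zero element and is trivial, or holds for $f_\lambda$ on a tail. So $w$ is a quasi-valuation. If $\gamma\in L(x)$, then $f_\lambda(x)\ge\gamma$ on a tail. If $\gamma\notin L(x)$, then $f_\lambda(x)<\gamma$ wherever it is defined. Taking $\gamma=0$ gives $O_w=R$. For $a\in F^\times$ we have $f_\lambda(a)=v(a)$ on a tail, because $v(a)=\max L(a)$. Thus $w$ extends $v$.

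*Case II: the general case.* Let $t$ be a central indeterminate and put
$$F'=F((t)),\qquad A'=A((t)),\qquad R'=R+tA[[t]].$$
Then $R'\cap F'=O_v+tF[[t]]$ is the ring of a valuation $v'$ extending $v$, with value group $\mathbb Z\times\Gamma$ ordered lexicographically. A series of order $k$ lies in $t^{k-1}R'$ but not in $t^{k+1}R'$, so its initial set is proper.

We check that $A'/R'$ has the Nakayama property. Suppose that $x_i\in R'+\sum_jI_{v'}R'x_jR'$ for $1\le i\le m$. Let $k$ be the largest integer $\le0$ such that all $x_i\in t^kA[[t]]$, and let $y_i$ be the coefficient of $t^k$ in $x_i$. If $k<0$, the $y_i$ are not all zero and satisfy (1) with $C=0$, contrary to (c). So $k=0$, and the $y_i$ satisfy (1) with $C=R$. By (c) they lie in $R$, that is, all $x_i\in R'$.

Now apply Case I to $(A',R',v')$ and restrict the resulting quasi-valuation to $A$. Q.E.D.

**Corollary 2.6.** *Suppose that $RF=A$ or that $A$ is commutative. Then $R$ is the ring of a group-valued quasi-valuation $w$ on $A$ extending $v$ iff $A/R$ has the Nakayama property. One can take $w^{-1}(\infty)$ to be the largest ideal of $A$ contained in $R$.*

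*Proof.* In both cases $A=RZ$, where $Z$ is the center of $A$. So the largest ideal of $A$ contained in $R$ is $D=\{x\mid Zx\subseteq R\}$. The map $x\mapsto(zx+R)_{z\in Z}$ embeds the bimodule $A/D$ in a product of copies of $A/R$. Thus $A/D$ has the Nakayama property whenever $A/R$ does. Q.E.D.

**Corollary 2.7.** *Suppose that $R$ is integral over $O_v$, and that $A$ is commutative or finite dimensional. Then $R$ is the ring of a group-valued quasi-valuation on $A$ that extends $v$ and is finite on $A\setminus\{0\}$.*

*Proof.* Let $C$ be $R$ or $0$. The finitely many elements of $R$ that multiply the $x_j$ in (1) generate an $O_v$-algebra $R_0$ which is a finitely generated $O_v$-module. In the noncommutative case this is Shirshov's theorem that a finitely generated integral PI-algebra is a finite module [Row, §4.2]. The image $N$ of $\sum_jR_0x_jR_0$ in $A/C$ is then a finitely generated $O_v$-module with $N=I_vN$. So $N=0$ by Nakayama's lemma. Q.E.D.

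## §3 Field Extensions and GU

In this section we identify the Nakayama property for subrings of fields. The next theorem extends [Sa1, Theorem 5.16] to arbitrary field extensions and arbitrary value groups, and supplies the converse.

**Theorem 3.1.** *Let $E/F$ be any field extension and $R$ any subring of $E$ with $R\cap F=O_v$. The following are equivalent:*

*(a) $R=O_w$ for a group-valued quasi-valuation $w$ on $E$ extending $v$.*

*(b) $I_v\subseteq J(R)$.*

*(c) $R$ satisfies GU over $O_v$.*

*Proof.* (a)$\Rightarrow$(b). Let $r\in I_vR$. Since $R\cap F=O_v$, we have $r\ne1$. The element $x=(1-r)^{-1}$ satisfies $x=1+rx$, so $x\in R$ by Proposition 1.3. Hence $I_vR\subseteq J(R)$.

(b)$\Rightarrow$(a). Use Nakayama's lemma and Corollary 2.6.

(c)$\Rightarrow$(b). By GU, every maximal ideal of $R$ lies over $I_v$.

(b)$\Rightarrow$(c). Let $P_0\subseteq P_1$ be primes of $O_v$, and let $Q_0\in{\rm Spec}(R)$ lie over $P_0$. A maximal ideal $K\supseteq Q_0$ lies over $I_v$. The ring $R/Q_0$ is torsion free, hence flat, over the valuation ring $O_v/P_0$, so it satisfies going down over it. Thus some prime between $Q_0$ and $K$ lies over $P_1$. Q.E.D.

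We can now say when the main theorem of [Sa1] holds with a group for all $R$. Recall that a valuation ring is *Henselian* if it extends uniquely to every finite, equivalently every algebraic, extension of its field of fractions.

**Theorem 3.2.** *If $(O_v)_P$ is Henselian for every prime $P\ne I_v$, then the conditions of Theorem 3.1 hold for all $R$ in all algebraic extensions $E/F$. Otherwise they fail for some $R$ whose field of fractions is finite over $F$.*

*Proof.* Assume the Henselian condition, and suppose that a maximal ideal $K$ of $R$ lies over some $P\ne I_v$. Let $O'$ be a valuation ring of $E$ dominating $R_K$. It lies over $(O_v)_P$. Since $I_vR\neq R$, there is also a valuation ring $O_u\supseteq R$ of $E$ lying over $O_v$. The valuation ring $(O_u)_P$ lies over $(O_v)_P$, so it equals $O'$. Hence the maximal ideal of $O'$ is contained in $I_u$. Therefore $K=I_u\cap R\supseteq I_v$, a contradiction.

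Conversely, let $P\ne I_v$ and suppose that $(O_v)_P$ has two extensions to a finite extension $E$. Let $O_u$ extend $O_v$, and let $O'\ne(O_u)_P$ extend $(O_v)_P$. Distinct extensions to $E$ are incomparable, so $O_u\not\subseteq O'$. Intersecting with $F$ shows that $O'\not\subseteq O_u$.

The ring $R=O_u\cap O'$ lies over $O_v$. Its field of fractions is $E$, since it contains the integral closure of $O_v$. The maximal ideals of a finite intersection of incomparable valuation rings are the traces of their maximal ideals [Bo, §7]. So $R$ has a maximal ideal over $P$. Q.E.D.

In particular, in algebraic extensions a group always suffices when $v$ has rank one or is Henselian.

**Example 3.3.** Let $F=\mathbb Q(t)$, $O_v=\mathbb Z_{(p)}+t\mathbb Q[t]_{(t)}$, and $E=\mathbb Q(s)$ with $s^2=1+t$. Let $R$ consist of the rational functions that are regular at $s=\pm1$ and whose value at $1$ lies in $\mathbb Z_{(p)}$. The functions in $R$ vanishing at $-1$ form a maximal ideal not containing $p$. So $R$ is not the ring of a group-valued quasi-valuation extending $v$.

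**Example 3.4.** Without commutativity, $I_v\subseteq J(R)$ is not enough, even in a quaternion division algebra. We use a standard non-invariant total valuation ring (see [Wad] for such rings). Let $A=\mathbb Q(i)((x;\sigma))$, where $\sigma$ is complex conjugation. Let $F=\mathbb Q((x^2))$ and
$$R=\mathbb Z[i]_{(2+i)}+x\,\mathbb Q(i)[[x;\sigma]].$$
Then $R\cap F=\mathbb Z_{(5)}+x^2\mathbb Q[[x^2]]$ is a valuation ring $O_v$, and $R$ is local with $I_v\subseteq J(R)$. However, $r=(2-i)^{-1}\in R$ satisfies $x^{-1}=5rx^{-1}r$. So $A/R$ does not have the Nakayama property.

## §4 Bounding the Value Group

In this section we replace the ultrapower of section 2 by a small group when $A$ is finite dimensional. For realizations of cuts in extensions of an ordered group, see [KN].

Let $G$ and $\Delta$ be divisible totally ordered abelian groups containing $\Gamma$, and hence $\Gamma_{\rm div}$. For $s\in G$ let $B(s)$ be the set of elements of $\Delta$ that realize the same initial subset of $\Gamma$ as $s$. It is convex.

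**Lemma 4.1.** *Let $s_1,\dots,s_m\in G$ have all $B(s_i)\ne\emptyset$. If $\sum e_is_i=\gamma\in\Gamma$ with $e_i=\pm1$, then $\gamma\in\sum e_iB(s_i)$.*

*Proof.* Translating $s_1$, we may assume $\gamma=0$. Put $t_i=e_is_i$ and $B_i=e_iB(s_i)$. The set $B_i$ is defined by lower and upper bounds from $\Gamma$, strict on one side, all of which $t_i$ satisfies. Suppose that the convex set $\Sigma=\sum B_i$ misses $0$. Changing all signs if necessary, we may assume that its elements are positive.

Call $\eta$ a *gap* if $\eta=-\sum\gamma_i$ with $\gamma_i\in\Gamma$ and $\gamma_i\le t_i$. In that case $t_i\le\gamma_i+\eta$. Every gap is positive, since $\eta=0$ would give $t_i=\gamma_i\in B_i$ and $0\in\Sigma$. Let $d=\sum p_i\in\Sigma$, with $p_i\in B_i$. We note three facts.

(i) *There is a gap $\eta\le md$.* Since $0\notin\Sigma$, we have $p_i-d\notin B_i$. So $p_i-d$ violates a lower bound, and there is $\gamma_i\in\Gamma$ with $p_i-d\le\gamma_i$ and $\gamma_i\le t_i$. Now sum over $i$.

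(ii) *Every gap $\eta$ satisfies $d\le2m\eta$.* Indeed, $t_i<\gamma_i+2\eta$ implies $p_i\le\gamma_i+2\eta$.

(iii) *For every gap $\eta$ and $N\ge1$ there is $d'\in\Sigma$ with $d'\le m\eta/N$.* Choose $y_i\in\gamma_i+\mathbb Z\,\eta/N\subseteq\Gamma_{\rm div}$ with $t_i\le y_i\le t_i+\eta/N$. Then $\min\{p_i,y_i\}\in B_i$, and $\sum y_i\le m\eta/N$.

Starting from $d$ and applying (i), (iii) and (i) again, we get a gap at most $m^3d/N$. By (ii), $d\le2m^4d/N$ for every $N$, which is absurd. Q.E.D.

The next proof is Fourier–Motzkin elimination; compare the theorem on intervals in [Roc, §22].

**Lemma 4.2.** *Let $S\subseteq G$ be finite, with $B(s)\ne\emptyset$ for all $s\in S$. Then there is a $\mathbb Q$-linear map $\varphi:\Gamma_{\rm div}+\mathbb QS\to\Delta$ that fixes $\Gamma$ and has $\varphi(s)\in B(s)$ for all $s\in S$.*

*Proof.* Call a finite family of pairs $(s_i,B_i)$, with $s_i\in G$ and $B_i\subseteq\Delta$ nonempty and convex, *consistent* if
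$$\sum c_is_i\in\sum c_iB_i\quad\text{whenever } c_i\in\mathbb Q\text{ and }\sum c_is_i\in\Gamma_{\rm div}.$$
The family $(s,B(s))_{s\in S}$ is consistent. To see this, clear denominators and apply Lemma 4.1 with repeated terms, noting that the sum of $k$ copies of a convex set $B$ is $\{kb\mid b\in B\}$.

Let a consistent family lie in a subspace $W\supseteq\Gamma_{\rm div}$. We construct a linear $\varphi:W\to\Delta$ fixing $\Gamma$, with $\varphi(s_i)\in B_i$, by induction on the finite dimension of $W/\Gamma_{\rm div}$. In dimension $0$, consistency gives $s_i\in B_i$.

Otherwise write $W=W_1\oplus\mathbb Qg$ with $\Gamma_{\rm div}\subseteq W_1$. After rescaling the pairs, each $s_i$ either lies in $W_1$ or equals $g+r_i$ with $r_i\in W_1$. Take the pairs of the first kind, together with all differences $(s_i-s_j,B_i-B_j)$ of pairs of the second kind. They form a consistent family in $W_1$, so induction gives $\varphi$ on $W_1$.

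The convex sets $B_i-\varphi(r_i)$ then meet pairwise. Finitely many such subsets of a totally ordered set have a common point, which we take as $\varphi(g)$. Q.E.D.

**Theorem 4.3.** *Let $\Delta\supseteq\Gamma$ be a divisible totally ordered abelian group in which every proper initial subset of $\Gamma$ is realized. Suppose that $[A:F]<\infty$, $RF=A$, and $A/R$ has the Nakayama property. Then $R$ is the ring of a quasi-valuation $A\to\Delta\cup\{\infty\}$ extending $v$.*

*Proof.* Take $w$ as in Corollary 2.6, with values in a divisible group $G$. Then $w(x)=\infty$ iff $L(x)=\Gamma$, so every finite value lies between two elements of $\Gamma$. By Remark 1.1, the finite values form finitely many cosets $g_i+\Gamma$. Apply Lemma 4.2 to the set of all $g_k-g_i-g_j$. For finite values $\alpha,\beta,\rho$ of $w$ we obtain
$$\alpha+\beta\le\rho\iff\varphi(\alpha)+\varphi(\beta)\le\varphi(\rho).$$
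Taking $\beta=0$ shows that $\varphi$ is strictly increasing on the set of values. So $\varphi\circ w$ is a quasi-valuation extending $v$, and its ring is $R$. Q.E.D.

The next example shows that the condition on $\Delta$ is also necessary.

**Example 4.4.** Let $[A:F]=n\ge2$, and let $L_1,\dots,L_{n-1}$ be proper initial subsets of $\Gamma$. Scale a basis $1,e_1,\dots,e_{n-1}$ of $A$ so that its $O_v$-span is a ring. Choose $\alpha_j\in L_j$, $\beta_j\notin L_j$, and $c\in F^\times$ with $v(c)\ge\beta_j-\alpha_j$ for all $j$. Put
$$I_j=\{0\}\cup\{a\in F^\times\mid\beta_j+v(c)-v(a)\in L_j\}.$$
Then $c^2O_v\subseteq I_j\subseteq cO_v$. So $R=O_v+\sum I_je_j$ is a ring, integral over $O_v$, with $RF=A$, and Corollary 2.7 applies to it. The set $L(e_j)$ is a translate of $L_j$. Hence the value group of any group-valued quasi-valuation extending $v$ with ring $R$ realizes all the $L_j$.

**Corollary 4.5.** *Let $A$ and $R$ be as in Theorem 4.3, with $[A:F]=n$, and let $v$ have finite rank $r$. Then the quasi-valuation can be chosen with values in a subgroup of the lexicographic group $\mathbb R^{2r}$ of rank at most $\min\{2r,r+n-1\}$. This bound is optimal for all $r$ and $n$, even for field extensions.*

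*Proof.* Embed $\Gamma$ in $\mathbb R^r$ by Hahn's theorem, and $\mathbb R^r$ in the odd coordinates of $\mathbb R^{2r}$. It is enough to realize each proper initial subset $L$ of $\mathbb R^r$. Let $a$ be the supremum of the first coordinates in $L$. If $L$ contains all, respectively none, of the vectors beginning with $a$, it is realized by $(a,1,0,\dots,0)$, respectively $(a,-1,0,\dots,0)$. Otherwise, begin with $(a,0)$ and use induction on $r$.

So Theorem 4.3 applies with $\Delta=\mathbb R^{2r}$. By Remark 1.1, the values lie in a group generated by $\Gamma$ and $n-1$ further elements. Each of these raises the rank by at most one.

For optimality, let $F$ be the Hahn series field $\mathbb Q((\Gamma))$ with $\Gamma=\mathbb Q^r$ ordered lexicographically, and let $A$ be a field extension of degree $n$. Take $m=\min\{r,n-1\}$ distinct isolated subgroups $H_j\neq\Gamma$. In Example 4.4 let $L_j=\{\gamma\mid\gamma<H_j\}$ for $j\le m$. If $g_j$ realizes $L_j$, then $-g_j$ exceeds $H_j$ and is at most every positive element of $\Gamma\setminus H_j$. Thus the $g_j$ lie in $m$ distinct archimedean classes that do not meet $\Gamma$, and the rank is at least $r+m$. Q.E.D.

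## §5 The Torsion Case

In this section $E/F$ is a finite field extension and $E$ is the field of fractions of $R$. Then $RF=E$. The set $\{x\mid L(x)=\Gamma\}$ is a proper ideal of $E$, so $L(x)$ is proper for all $x\ne0$. By [Sa1, Lemma 5.1], the hypothesis of [Sa1, Theorem 9.38(6)] says that $R$ is the ring of a quasi-valuation extending $v$ with values in $\Gamma_{\rm div}$. We determine when this holds.

We begin with a lemma on norms. Let $k$ be a field with a valuation $\bar v$ whose value group is $H\neq0$.

**Definition 5.1.** A *norm* on a finite dimensional $k$-space is a map $\nu$ to $H_{\rm div}\cup\{\infty\}$ that satisfies (B3) and $\nu(ax)=\bar v(a)+\nu(x)$, and is infinite only at $0$. A bilinear map $\beta$ of normed spaces is *bounded* if $\nu(\beta(x,y))\ge\nu(x)+\nu(y)-h$ for a constant $h\in H$.

A norm takes finitely many values modulo $H$. By rescaling, $\beta$ is therefore bounded as soon as $\nu\circ\beta$ is bounded below near $(0,0)$. If $k$ is complete, every Hausdorff vector space topology on $k^m$ is the product topology [Bo, §5, no. 2]. In that case all bilinear maps are bounded.

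**Lemma 5.2.** *Let $B$ be a finite dimensional commutative $k$-algebra, with a quasi-valuation $\omega$ that extends $\bar v$ and is a norm. Let $M$ be a finite dimensional $B$-module, and let $N$ be the $O_\omega$-span of a $k$-basis of $M$. If $\bigcap_{a\in k^\times}aN=0$, then $M$ has a norm $\nu$ such that $\nu(bx)\ge\omega(b)+\nu(x)$ for all $b,x$, and $\{x\mid\nu(x)\ge0\}\subseteq N$.*

*Proof.* The sets $aO_\omega$ and $aN$ define Hausdorff topologies on $B$ and $M$, making $M$ a topological $B$-module. Pass to the completions $\hat k,\hat B,\hat M$. The last two are finite dimensional over $\hat k$, because the $\hat k$-spans of $B$ and $M$ are complete and dense. By continuity, $\omega$ extends to a quasi-valuation on $\hat B$ that is again a norm.

Take a descending composition series of the $\hat B$-module $\hat M$. Identify its factors with residue fields $K_1,\dots,K_m$ of $\hat B$, with projections $\pi_i:\hat B\to K_i$.

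Let $r\in\hat B$ have $\omega(r)>0$. Multiplication by $1-r$ preserves $\omega$, so $1-r$ is not a zero divisor and hence is a unit. Thus, in $K_i$, the ideal $\pi_i(I_\omega)$ of $\pi_i(O_\omega)$ is proper. So $K_i$ has a valuation $u_i$ that is nonnegative on this ring and positive on this ideal. It extends the valuation of $\hat k$, and therefore takes values in $H_{\rm div}$. For $0\ne b\in\hat B$ choose $e\ge1$ and $a\in k^\times$ with $e\,\omega(b)=\bar v(a)$. Then $a^{-1}b^e\in O_\omega$, whence $u_i(\pi_ib)\ge\omega(b)$ (cf. [Sa1, Theorem 6.3]).

Split the series as $\hat k$-spaces, so that $\hat M=\bigoplus K_i$. For $x_i\in K_i$ we have
$$bx_i=\pi_i(b)x_i+\sum_{l>i}\beta_{il}(b,x_i),$$
where the maps $\beta_{il}:\hat B\times K_i\to K_l$ are bilinear. They are bounded, with a common constant $h\ge0$. Then $\nu(\sum x_i)=\min_i\{u_i(x_i)+ih\}$ is a norm satisfying $\nu(bx)\ge\omega(b)+\nu(x)$. It defines the topology of $\hat M$. After subtracting a constant, its restriction to $M$ therefore has $\{\nu\ge0\}\subseteq N$. Q.E.D.

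Let $P\ne0$ be a prime of $O_v$ with isolated subgroup $H$. Then $P=P^2$ iff $\Gamma/H$ has no least positive element. In that case, below each positive element of $\Gamma_{\rm div}/H_{\rm div}$ there is a positive element of $\Gamma/H$.

**Theorem 5.3.** *$R$ is the ring of a quasi-valuation $E\to\Gamma_{\rm div}\cup\{\infty\}$ extending $v$ iff the following three conditions hold:*

*(T1) $R$ satisfies GU over $O_v$.*

*(T2) For every $x\in E^\times$, the set $L(x)$ is realized in $\Gamma_{\rm div}$.*

*(T3) Let $P=P^2$ be a prime of $O_v$ other than $0$ and $I_v$, and let $I$ be an $O_v$-submodule of $F$. Then every finitely generated $R$-submodule $N$ of $E/IR$ with $PN=0$ satisfies $\bigcap_{s\in O_v\setminus P}sN=0$.*

*Proof.* ($\Rightarrow$) Let $w$ be such a quasi-valuation. Theorem 3.1 gives (T1), and Remark 1.1 gives (T2).

For (T3), note that $y\in IR$ iff $w(y)\ge v(a)$ for some $a\in I$. Choose representatives for finitely many generators of $N$, and let $x$ be one of least value. Suppose that $y\notin IR$ represents an element of $\bigcap sN$. All elements of $IR$ have value greater than $w(y)$, so $w(y)\ge v(s)+w(x)$ for every $s\in O_v\setminus P$. Since $H\ne0$, the difference $w(y)-w(x)$ exceeds $H_{\rm div}$. Since $P=P^2$, it follows that $w(y)\ge w(px)$ for some $0\ne p\in P$. But $px\in IR$, so $y\in IR$, a contradiction.

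($\Leftarrow$) For $x\ne0$ let $H(x)=\{\gamma\in\Gamma\mid L(x)+\gamma=L(x)\}$. This is an isolated subgroup other than $\Gamma$. If $0<\varepsilon\in\Gamma\setminus H(x)$, there is $\alpha\in L(x)$ with $\alpha+\varepsilon\notin L(x)$, and then
$$\alpha\le p<\alpha+\varepsilon\quad\text{for every $p$ realizing } L(x).\tag{3}$$

By Theorem 3.1 and Remark 1.1, the sets $L(x)$ form finitely many classes under translation. Let $0=H_0\subset\dots\subset H_l$ be the groups $H(x)$, and put $X_j=\{x\ne0\mid H(x)\subseteq H_j\}$. By induction on $j$ we construct $w:X_j\to\Gamma_{\rm div}$ such that:

(a) $w(x)$ realizes $L(x)$, $w(1)=0$, and $w(ax)=v(a)+w(x)$ for $a\in F^\times$;

(b) $w(x+y)=w(x)$ whenever $x\in X_j$, $y\in E$ and $L(y)\supsetneq L(x)$ (in which case $L(x+y)=L(x)$);

(c) (B2) and (B3) hold whenever the three elements concerned lie in $X_j$.

For $j=l$ this proves the theorem.

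Let $j=0$. If $\Gamma$ has a least positive element, then $L(x)$ has a maximum for each $x\in X_0$. Otherwise, by (3), the realization provided by (T2) is the supremum of $L(x)$ in $\Gamma_{\rm div}$. In both cases $w(x)=\sup L(x)$ satisfies (a)–(c), by the properties of $L$ listed in section 1.

Now suppose that $w$ is defined on $X_{j-1}$. Let $H=H_j$, let $P$ be the corresponding prime, and put $k=(O_v)_P/P$. The valuation $v$ induces a valuation $\bar v$ on $k$ with value group $H$. A bar over an element or subset of $\Gamma_{\rm div}$ denotes its image in $\Omega=\Gamma_{\rm div}/H_{\rm div}$. Put
$$T=\bigcap_{s\in O_v\setminus P}sR=\{x\mid H\subseteq L(x)\}.$$
This is an ideal of $R_P$ with $PR_P\subseteq T\subseteq R$.

*Step 1: a filtration.* We construct $R_P$-submodules $E_{>q}\subseteq E_{\ge q}$ of $E$, for $q\in\Omega$, with the following properties.

(i) $E_{\ge q'}\subseteq E_{>q}$ for $q'>q$. Also $a\in E_{\ge\overline{v(a)}}$ for $a\in F^\times$, and $E_{>0}\subseteq T$.

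(ii) $E_{\ge q}E_{\ge q'}\subseteq E_{\ge q+q'}$ and $E_{>q}E_{\ge q'}\subseteq E_{>q+q'}$.

(iii) $X_j$ is the union of the sets $E_{\ge q}\setminus E_{>q}$. We write $d(x)=q$ on such a set.

(iv) If $x\in X_{j-1}$, then $d(x)=\overline{w(x)}\in\overline\Gamma$. If $H(x)=H$, then $d(x)\notin\overline\Gamma$, and every element of the coset $d(x)$ realizes $L(x)$.

Suppose first that $P=P^2$. Put
$$I_q=\{0\}\cup\{a\in F^\times\mid\overline{v(a)}>q\},\qquad E_{>q}=I_qR,\qquad E_{\ge q}=\bigcap_{q'<q}E_{>q'}.$$
Then (i) and (ii) are immediate, and $x\in E_{\ge q}\setminus E_{>q}$ iff $q=\sup\overline{L(x)}$ in $\Omega$. If $H(x)\supsetneq H$, the set $\overline{L(x)}$ is invariant under a nonzero translation and has no supremum. If $x\in X_j$ and $p\in\Gamma_{\rm div}$ realizes $L(x)$, then (3), applied to all $\varepsilon>H$, gives $\bar p=\sup\overline{L(x)}$. This proves (iii).

If $H(x)\subsetneq H$, we may take $\varepsilon\in H$ in (3), so $\bar p\in\overline\Gamma$. If $H(x)=H$, then $\bar p\notin\overline\Gamma$, since otherwise $L(x)$ would contain part but not all of a coset of $H$. Consequently all of $p+H_{\rm div}$ realizes $L(x)$. This proves (iv).

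Suppose next that $\overline\Gamma$ has a least positive element $\bar\varepsilon$. The $k$-algebra $R_P/PR_P$ is finite dimensional, as $k$-independent elements lift to $F$-independent ones. Every maximal ideal $\mathfrak n$ of $R_P$ contains $T$. Indeed, otherwise $T$, and hence $R$, maps onto $R_P/\mathfrak n$. Then $\mathfrak n\cap R$ is a maximal ideal of $R$ missing the nonempty set $I_v\setminus P$, contrary to (T1).

Put $T_0=R_P$, and choose $R_P$-modules
$$T=T_1\supset T_2\supset\dots\supset T_{m+1}=PR_P$$
with simple quotients. Then $TT_i\subseteq T_{i+1}$ for $1\le i\le m$. Let $\theta_0=0$ and $\theta_i=2^{i-m-1}\bar\varepsilon$ for $1\le i\le m+1$. Give the module $aT_i$, for $a\in F^\times$, the degree $\overline{v(a)}+\theta_i$. This is consistent, since $T_{m+1}=aT_0$ when $\overline{v(a)}=\bar\varepsilon$. These modules form a chain that decreases as the degree grows.

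Let $E_{\ge q}$, respectively $E_{>q}$, be the union of those of degree $\ge q$, respectively $>q$. Then (i) is clear. Property (ii) holds because $T_0T_i=T_i$ and, for $1\le i\le i'\le m$,
$$T_iT_{i'}\subseteq T_{i'+1},\qquad\theta_i+\theta_{i'}\le\theta_{i'+1}.$$
By (3), $x\in X_j$ iff $\overline{L(x)}$ has a largest element $\overline{v(a)}$, that is, iff $x\in aT_0\setminus aT_{m+1}$ for some $a$. This gives (iii). For such $x$ we have $H(x)=H$ iff $v(a)+H\subseteq L(x)$, that is, iff $x\in aT_1$. In that case $\overline{v(a)}<d(x)<\overline{v(a)}+\bar\varepsilon$. Otherwise $w(x)$ lies between two elements of $v(a)+H$. This gives (iv).

*Step 2: norms on the quotients.* Put $M_q=E_{\ge q}/E_{>q}$ and $B=M_0$, and write $[x]$ for the class of $x$. By (i) and (ii), $B$ is a commutative $k$-algebra and the $M_q$ are $B$-modules. Linearly independent families in spaces $M_q$, with the $q$ distinct modulo $\overline\Gamma$, lift together to an $F$-independent family. So each $M_q$ is finite dimensional over $k$, and only finitely many classes modulo $\overline\Gamma$ have $M_q\neq0$. Let $Q$ be a set of representatives for these classes, omitting $\overline\Gamma$ itself.

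If $d(x)=0$, then $x\in X_{j-1}$ and $w(x)\in H_{\rm div}$. Hence $L(y)\supsetneq L(x)$ for all $y\in E_{>0}\subseteq T$. By (a)–(c), the formula $\omega([x])=w(x)$ for $[x]\ne0$ defines a quasi-valuation on $B$ that extends $\bar v$ and is a norm. Its ring is the image of $R$.

For $q\in Q$ let $N_q$ be the $R$-span of a $k$-basis of $M_q$. We claim that $\bigcap_{s\in O_v\setminus P}sN_q=0$. If $P=P^2$, this is (T3) with $I=I_q$. Otherwise $M_q$ is a simple $R_P$-module, and the intersection is an $R_P$-submodule. Were it nonzero, we would have $N_q=sN_q=M_q$ for $s\in I_v\setminus P$, contradicting Nakayama's lemma since $I_v\subseteq J(R)$.

So Lemma 5.2 provides a norm $\nu_q$ on $M_q$. Put $\nu_0=\omega$.

*Step 3: the extension.* Choose a lift $\tilde q\in\Gamma_{\rm div}$ of each $q\in Q$, put $\tilde0=0$, and let $h\in H$ be a large positive element, to be fixed below. If $H(x)=H$, write $d(x)=\overline{v(a)}+q$ with $q\in Q$, and define
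$$w(x)=v(a)+\tilde q+\nu_q([a^{-1}x])-h.$$
This does not depend on $a$, because $\nu_q$ is a norm. Now $\overline{w(x)}=d(x)$ on all of $X_j$, and (a) follows from (iv).

For (b), let $H(x)=H$ and $v(a)\in L(y)\setminus L(x)$. Then $\overline{v(a)}>d(x)$, so $y\in aR\subseteq E_{>d(x)}$. Hence $w(x+y)=w(x)$.

The function $d$ satisfies (B2) and (B3) inside $X_j$, and a strict inequality for $d$ gives one for $w$. So for (c) we need only consider the cases of equality for $d$. After scaling by an element of $F^\times$, (B3) then follows from (B3) for one of the norms $\nu_q$.

For (B2), scale so that $d(x)=q$ and $d(y)=q'$ lie in $Q\cup\{0\}$. If one of them is $0$, use $\nu(bz)\ge\omega(b)+\nu(z)$. For each pair $q,q'\in Q$, fix $c\in F^\times$ and $q''\in Q\cup\{0\}$ with $q+q'=\overline{v(c)}+q''$. The map
$$M_q\times M_{q'}\to M_{q''},\qquad([x],[y])\mapsto[c^{-1}xy],$$
is $B$-bilinear. Its values on $N_q\times N_{q'}$ lie in a finitely generated $O_\omega$-module, on which $\nu_{q''}$ is bounded below. Since $\{\nu_q\ge0\}\subseteq N_q$, and likewise for $q'$, the map is bounded.

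The quantity $h$ is subtracted twice in $w(x)+w(y)$ and at most once in $w(xy)$. Therefore
$$w(xy)-w(x)-w(y)\ge h-h_{q,q'},$$
where $h_{q,q'}\in H_{\rm div}$ is independent of $x$, $y$ and $h$. Taking $h$ above the finitely many $h_{q,q'}$ completes the induction. Q.E.D.

**Corollary 5.4.** *Let $E\ne F$. The hypothesis of [Sa1, Theorem 9.38(6)] is equivalent to GU for all rings $R$ lying over $O_v$ with field of fractions $E$ iff $O_v$ has no nonzero idempotent prime ideal. In particular, this is the case when $\Gamma=\mathbb Z^r$, ordered lexicographically.*

*Proof.* Suppose there is no such prime. Then (T3) is vacuous. Given $x\ne0$, let $\varepsilon$ represent the least positive element of $\Gamma/H(x)$, and take $\alpha$ as in (3). Then $\alpha+\varepsilon/2$ realizes $L(x)$, so (T2) holds.

Conversely, let $P=P^2\ne0$ have isolated subgroup $H$. A realization of $\{\gamma\mid\gamma<H\}$ in $\Gamma_{\rm div}$ would be negative modulo $H_{\rm div}$ and at least every negative element of $\Gamma/H$, which is impossible. So Example 4.4 gives a ring that is integral over $O_v$, hence satisfies GU, but violates (T2). Q.E.D.

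We end by showing that (T3) does not follow from the other two conditions.

**Example 5.5.** Let $F$ be the field of Hahn series in $t$ over $\mathbb Q$ with exponents in $\mathbb Z[1/3]$. Let $U$, $P$ and $J$ consist of the series of order $\ge0$, $>0$ and $>1/2$, respectively. Put $O_v=\mathbb Z_{(p)}+P$, so that $\Gamma=\mathbb Z[1/3]\times\mathbb Z$.

Let $E=F(\xi)$ with $\xi^5=t$, and take the basis
$$1,\quad x=\xi^{11},\quad e=\xi^{12},\quad y=\xi^{23},\quad e'=\xi^{14}.$$
We have $ex=y$. Every other product of two of $x,e,y,e'$ is a positive integral power of $t$ times a basis element. Fix a $p$-adic integer $\theta\notin\mathbb Q$. Writing $a_0$ for the constant term of $a$, put
$$C=\{ae'+be\mid a,b\in U,\ a_0+\theta b_0\in\mathbb Z_p\},\qquad R=O_v+C+Jx+Jy.$$

Then $R$ is a ring lying over $O_v$. It is integral over $O_v$, because $(a\xi^i)^5\in P$ for $a\in U$ and $i>0$. So (T1) holds. Since $\theta\notin\mathbb Q$, the set $L(z)$ has a maximum for every nonzero $z\in Fe'+Fe$. Both $L(x)$ and $L(y)$ are realized by $(-1/2,0)$. For any $z\in E$, the set $L(z)$ is the smallest of the sets attached to its components in $F$, $Fe'+Fe$, $Fx$ and $Fy$. So (T2) holds.

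Suppose that $R=O_w$, where $w$ extends $v$ and has values in $\Gamma_{\rm div}$. Then $w(x)$ and $w(y)$ lie in $\{-1/2\}\times\mathbb Q$. For each $m\ge1$ choose $a\in\mathbb Q$ with $u=ae'+p^{-m}e\in C$. From $p^{-m}y=ux-at^5$ we get $w(y)\ge w(x)+(0,m)$ for all $m$, which is impossible. By Theorem 5.3, (T3) fails.
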